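\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\oo}{\otimes}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\BB}{Bar}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
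\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The secant conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Green--Lazarsfeld secant conjecture predicts that special secant planes are the only obstruction to the linearity of the first syzygies of a curve of large degree. We study it for non-special line bundles over a field of characteristic $p>0$. For a general curve, we prove that it holds for all such line bundles in odd genus $g\leq 2p+1$ and in even genus $g\leq 4p$, and that it fails in genus $2p+3$ and in genus $4p+2$. In arbitrary genus it holds in a fraction $p/(p+1)$ of the predicted range, and this is sharp for $p=2$. We settle the central case of degree $2g$ and genus $2a+1$ in every characteristic: a curve of maximal gonality without special secants has a pure resolution if and only if $a$ has a single non-zero digit in base $p$. The dependence on $p$ is traced to the stable cohomology of line bundles on flag varieties.
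\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $C$ be a smooth projective curve of genus $g\geq2$ over an algebraically closed field $\kk$, and let $L$ be a line bundle on $C$ which is \defi{non-special}, meaning that $H^1(C,L)=0$. The syzygies of the section ring of $L$ over $\Sym H^0(C,L)$ are recorded by the \defi{Koszul cohomology groups} $K_{i,j}(C,L)$. The bundle $L$ has \defi{property $N_n$} if it is globally generated and $K_{i,2}(C,L)=0$ for $i\leq n$. This forces $L$ to be \defi{$(n+1)$-very ample}: every effective divisor of degree $n+2$ imposes independent conditions on the sections of $L$. The \defi{secant conjecture} of Green and Lazarsfeld \cite{GL86} asserts the converse whenever
\begin{equation}\label{eq:degree}
\deg L=2g+n+1-c\quad\text{with}\quad c\leq\Cliff(C),
\end{equation}
where $\Cliff(C)$ is the Clifford index, equal to $\lfloor(g-1)/2\rfloor$ for a general curve. (The conjecture has a version for special line bundles, which reduces to Green's conjecture on canonical curves and is not considered here.) In characteristic zero, it is known for $c\leq1$ \cite{Gre,GL88}, for $c=2$ when $C$ is not bielliptic \cite{Ago}, for general pairs $(C,L)$ \cite{FK}, and in several extremal cases \cite{FK,Far}. The proofs in \cite{FK} rest on Voisin's solution of Green's conjecture for general curves \cite{V02,V05}, a statement that is false in small characteristic \cite{Sch,BS}. The aim of this paper is to find out what becomes of the secant conjecture when $\operatorname{char}(\kk)=p>0$, which we assume from now on.

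\begin{theorem}\label{thm:general}
Let $C$ be a general curve of genus $g$. The secant conjecture holds for every non-special line bundle on $C$ if $g$ is odd and $g\leq2p+1$, or if $g$ is even and $g\leq4p$. It fails if $g=2p+3$, and it fails if $g=4p+2$.
\end{theorem}

The generality needed here is explicit. Let $C_d$ be the $d$-th symmetric product of $C$, and let $C^1_d\subseteq C_d$ be the locus of divisors $D$ with $h^0(\OO_C(D))\geq2$. All that we use is the inequality
\begin{equation}\label{eq:BN}
\dim C^1_{g-c}\leq g-2c-1,
\end{equation}
a form of the linear growth condition of Aprodu \cite{Apr}. It is satisfied by a general curve for $1\leq c\leq(g-1)/2$, since the Brill--Noether theorem holds in every characteristic \cite{Oss}. When the genus is large compared to $p$, most of the conjecture survives.

\begin{theorem}\label{thm:range}
Let $c\geq1$, $g\geq2c+1$, and suppose that $C$ satisfies \eqref{eq:BN}. Let $L$ be non-special of degree $2g+n+1-c$, with $n\geq0$. If
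\[
g\geq 2c+\left\lfloor\frac{c-1}{p}\right\rfloor+\left\lceil\frac{c-1}{p}\right\rceil\qquad\text{or}\qquad n\geq2c-3,
\]
then $L$ has property $N_n$ if and only if it is $(n+1)$-very ample.
\end{theorem}

The first inequality holds whenever $c\leq\frac{p}{p+1}\cdot\frac g2$, and it holds in all characteristics when $g\geq3c-1$.

The central case of the conjecture is $g=2a+1$, $\deg L=2g$, $n=a-1$. Here $K_{a-1,2}(C,L)$ and $K_{a,1}(C,L)$ have the same dimension, so property $N_{a-1}$ means that the resolution is pure. In characteristic zero, Farkas and Kemeny \cite{FK} proved that purity holds exactly when $C$ has maximal gonality and $L$ is $a$-very ample. In characteristic $p$ there is a third condition, which is independent of $C$ and $L$.

\begin{theorem}\label{thm:pure}
Let $C$ be a curve of genus $g=2a+1$ with no pencil of degree $a+1$, and let $L$ be an $a$-very ample line bundle of degree $2g$. We have
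\[
K_{a-1,2}(C,L)=0\quad\Longleftrightarrow\quad a=bp^e\ \text{ for some }1\leq b<p,\ e\geq0.
\]
Moreover, if $p<a\leq2p$ then
\begin{equation}\label{eq:betti}
\dim K_{a-1,2}(C,L)=\frac{2p-a}{a+1}\binom{2a-2p}{a-p-1}\binom{2p}{p-1}.
\end{equation}
\end{theorem}

For a fixed $p$, the conjecture thus fails for the general curve in all odd genera outside a set of density zero. Here are the first instances.

\begin{example}[Genus $7$]
Take $a=3$, so that $C$ is embedded in $\PP^7$ with degree $14$. The Betti table is
\[
\begin{array}{c|ccccccc}
&0&1&2&3&4&5&6\\ \hline
0&1&-&-&-&-&-&-\\
1&-&14&28&\varepsilon&-&-&-\\
2&-&-&\varepsilon&56&70&36&7
\end{array}
\]
where $\varepsilon=1$ if $p=2$, and $\varepsilon=0$ otherwise.
\end{example}

\begin{example}
Formula \eqref{eq:betti} gives the following values.
\[
\begin{array}{c|ccccc}
(g,p)&(7,2)&(9,3)&(11,3)&(13,5)&(15,5)\\ \hline
\dim K_{a-1,2}(C,L)&1&6&10&120&315
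\end{array}
\]
The same numbers of extra syzygies occur in the computer experiments of Bopp and Schreyer \cite{BS} on canonical curves.
\end{example}

The next result supplies the failure in even genus in Theorem~\ref{thm:general}. It also shows that the characteristic-free bound $g\geq3c-1$ cannot be improved.

\begin{theorem}\label{thm:sharp}
Suppose that $C$ satisfies \eqref{eq:BN}, and that $L$ is $(n+1)$-very ample of degree $2g+n+1-c$.
\begin{enumerate}
\item If $g=4p+2$ and $c=n=2p$, then $K_{n,2}(C,L)\neq0$.
\item If $c\geq3$, $g=3c-2$ and $n=2c-4$, then $K_{n,2}(C,L)$ is one-dimensional for $p=2$, and zero for $p>2$.
\end{enumerate}
\end{theorem}

In Theorems~\ref{thm:pure} and~\ref{thm:sharp}, a general line bundle of the given degree satisfies the very ampleness hypothesis (Lemma~\ref{lem:secants}). The theorems above do not decide every quadruple $(g,c,n,p)$, and a full classification remains open.

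The starting point of this paper is the work of Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR}, who determine the splitting type of jet bundles on $\PP^1$ in characteristic $p$. Their motivation is the cohomology of divided powers of the cotangent bundle on $\PP^d$, or equivalently of line bundles on the incidence correspondence \cite{KMRR1}. Now $\PP^d$ is a symmetric product of $\PP^1$, and jet bundles are the restrictions of tautological bundles to the small diagonal. We replace $\PP^1$ by an arbitrary curve, and study complexes built from divided powers of the tangent bundle of $C_d$. The arithmetic of the genus zero case persists. For instance, by the semistability criterion of \cite{KMRR}, the condition $a=bp^e$ says precisely that the jet bundles $\mc P^k(\OO_{\PP^1}(a-1))$, $0\leq k\leq a-1$, are all semistable.

Our main technical result is Theorem~\ref{thm:main}. It assembles $K_{n,2}(C,L)$ from two kinds of pieces: the cohomology of explicit vector bundles on symmetric products, and the homology of the divided power algebra in one variable. The second kind does not involve the curve, and has the same dimensions as the stable cohomology of the line bundles $\OO(-w,w,0,\dots,0)$ on flag varieties, computed by Raicu and VandeBogert \cite{RV}.

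Several ingredients of the proof have a history. Voisin's description of Koszul cohomology \cite{V02} was used on symmetric products in \cite{EL}, and Agostini \cite{Ago} combined it with bounds on Brill--Noether loci to attack the secant conjecture. The Buchsbaum--Rim complex is used to study Koszul modules in positive characteristic in \cite{AFPRW,RV}. The idea of comparing the two projections of a product of symmetric products appears in the work of Niu and Park \cite{NP}, and in \cite{PG}. Our determinant calculation is in the spirit of Jantzen's sum formula, and of the integer determinants of Eisenbud and Schreyer \cite{ES}. We make no use of K3 surfaces or of Green's conjecture.

\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} sets up notation and the basic tools, in a form valid in all characteristics. In Section~\ref{sec:main} we relate syzygies to the divided power algebra. Section~\ref{sec:vanishing} contains the vanishing theorems, and Section~\ref{sec:extra} the results on extra syzygies.

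\section{Preliminaries}\label{sec:prelim}

We write $K$ for the canonical bundle of $C$, $\WW$ for the ring of Witt vectors of $\kk$, and $\nu$ for the $p$-adic valuation. Complexes are graded cohomologically.

\subsection{Koszul cohomology and secants}\label{subsec:koszul}

Let $L$ be non-special and globally generated. Set $V=H^0(C,L)$ and $r=\deg L-g$, and let $\mc R=\ker(V\oo\OO_C\to L)$, a bundle of rank $r$ and determinant $L^{-1}$. The exact sequences
\begin{equation}\label{eq:wedge}
0\lra\bw^j\mc R\lra\bw^jV\oo\OO_C\lra\bw^{j-1}\mc R\oo L\lra0
\end{equation}
give $K_{i,2}(C,L)=H^1(\bw^{i+1}\mc R\oo L)$, so by Serre duality
\begin{equation}\label{eq:dual}
K_{i,2}(C,L)^\vee\simeq H^0\left(C,\bw^{r-1-i}\mc R\oo K\right).
\end{equation}
Comultiplication embeds $\bw^{j+1}\mc R$ into $V\oo\bw^j\mc R$. For $0\leq n\leq r-1$, property $N_n$ is therefore equivalent to the single vanishing $K_{n,2}(C,L)=0$.

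Given $n\geq0$, define $c$ by $\deg L=2g+n+1-c$. Unless stated otherwise we assume that $1\leq c\leq g-1$, and we use the notation
\begin{equation}\label{eq:notation}
\begin{gathered}
d=g-c=r-n-1,\qquad s=c-1,\qquad \delta=d-s=g-2c+1,\\
m=2s-n-2,\qquad M=L\oo K^{-1}.
\end{gathered}
\end{equation}
Thus $d+s=g-1$ and $\deg M=n+2-s=s-m$.

\begin{lemma}\label{lem:secants}
The following hold.
\begin{enumerate}
\item $L$ is $(n+1)$-very ample if and only if $H^0(M(E))=0$ for all effective divisors $E$ of degree at most $s$.
\item If $L$ is $(n+1)$-very ample then $n+2\leq d$. If $n+2\leq d$ then a general line bundle of degree $2g+n+1-c$ is $(n+1)$-very ample.
\item If $L$ is not $(n+1)$-very ample then $K_{n,2}(C,L)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A divisor $F\in C_{n+2}$ fails to impose independent conditions exactly when $H^1(L(-F))\neq0$, that is, when $M\simeq\OO_C(F-E)$ for some $E\in C_s$. This proves (1). At a general point, the differential of the difference map $C_{n+2}\times C_s\to\Pic(C)$ has rank $\min(g,n+2+s)$. The map is thus onto a component of $\Pic(C)$ if and only if $n+2>d$, which gives (2).

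For (3), take $F$ as above, and choose $V'\subseteq H^0(L(-F))$ of dimension $d+1$. The kernel of $V'\oo\OO_C\to L(-F)$ is a rank $d$ subsheaf of $\mc R$ whose determinant contains $L^{-1}(F)$. Since $H^0(K\oo L^{-1}(F))\neq0$, we conclude by \eqref{eq:dual}.
\end{proof}

\subsection{Divided powers}\label{subsec:divided}

For a map of vector bundles $\phi:B\to A$, regarded as a complex in degrees $0,1$, we consider the complex
\[
D^t(\phi):\qquad D^tB\lra D^{t-1}B\oo A\lra D^{t-2}B\oo\bw^2A\lra\cdots\lra\bw^tA
\]
in degrees $0,\dots,t$. Here $D^t$ is the \defi{divided power} functor, and the differentials are given by comultiplication followed by $\phi$.

\begin{lemma}\label{lem:qis}
A quasi-isomorphism $\phi\to\phi'$ induces quasi-isomorphisms $D^t(\phi)\to D^t(\phi')$.
\end{lemma}

\begin{proof}
This can be checked on fibers. Over a field, $\phi$ is the direct sum of an identity map and the zero map $\phi_0:\ker\phi\to\operatorname{coker}\phi$. We have $D^t(\phi_0\oplus\mathrm{id})=\bigoplus_iD^{t-i}(\phi_0)\oo D^i(\mathrm{id})$, and $D^i(\mathrm{id})$ is exact for $i>0$, being dual to a strand of a Koszul complex. The outer maps in $D^t(\phi_0)\to D^t(\phi)\to D^t(\phi')\to D^t(\phi'_0)$ are therefore quasi-isomorphisms, and the composition is an isomorphism.
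\end{proof}

Let $\Gamma$ be the divided power algebra, over $\kk$ or $\WW$, on one variable $\gamma$. We give $\gamma^{(w)}$ \defi{weight} $w$. Let $\BB_w$ be the weight $w$ part of the reduced bar complex of $\Gamma$. Its term in degree $-i$ is $(\Gamma_+^{\oo i})_w$, and over $\kk$ we have $H^{-i}(\BB_w)=\Tor^\Gamma_i(\kk,\kk)_w$. Over $\kk$, the algebra $\Gamma$ is a tensor product of truncated polynomial algebras of height $p$, with generators $\gamma^{(p^e)}$. Hence
\begin{equation}\label{eq:poincare}
\sum_{i,w}\dim\Tor^\Gamma_i(\kk,\kk)_w\cdot z^iu^w=\prod_{e\geq0}\frac{1+zu^{p^e}}{1-z^2u^{p^{e+1}}}.
\end{equation}
This is also the generating function for the stable cohomology of $\OO(-w,w,0,\dots,0)$ in \cite{RV}. For a bounded complex $X$ of $\WW$-modules with cohomology of finite length, we write $\ell(X)=\sum_i(-1)^i\operatorname{length}H^i(X)$.

\begin{lemma}\label{lem:bar}
The following hold.
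\begin{enumerate}
\item If $w\leq s$ and $i>\lfloor s/p\rfloor+\lceil s/p\rceil$, then $\Tor^\Gamma_i(\kk,\kk)_w=0$.
\item Over $\WW$ and for $w\geq2$, the cohomology of $\BB_w$ has finite length, and $\ell(\BB_w)=\nu(w-1)-\nu(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every monomial $z^iu^w$ in \eqref{eq:poincare} satisfies $w=\epsilon+pw'$ and $i\leq\epsilon+2w'$ for some $\epsilon\in\{0,1\}$. Since $\epsilon+2w'=\lfloor w/p\rfloor+\lceil w/p\rceil$, we get (1).

For (2), consider the subalgebra $\WW[\gamma]\subset\Gamma$, which has colength $\nu(j!)$ in weight $j$. Its bar complex is exact in weights $w\geq2$. Thus $\ell(\BB_w)$ is the alternating sum of the colengths of the terms. With $f(u)=\sum_j\nu(j!)u^j$, this is the coefficient of $u^w$ in
\[
\sum_{i\geq1}(-1)^i\cdot i\cdot f(u)\left(\frac{u}{1-u}\right)^{i-1}=-(1-u)^2f(u),
\]
which is $\nu(w-1)-\nu(w)$.
\end{proof}

\subsection{Symmetric products}\label{subsec:sym}

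In this subsection $C$ may be a smooth projective curve over either $\kk$ or $\WW$. Let $X$ be smooth and projective over the same base, and let $\xi$ be a line bundle on $X\times C$. We write $\pi$ for any projection to $X$. Restricting $\xi$ to the universal divisor and pushing forward, we get the rank $t$ \defi{tautological bundle} $E_\xi$ on $X\times C_t$. We let $N_\xi=\det E_\xi$. We let $T_\xi$ be the norm of $\xi$ along the universal divisor, which is the descent of $\xi^{\boxtimes t}$ from $X\times C^t$. Recall that
\[
T_{\xi\oo\xi'}=T_\xi\oo T_{\xi'},\qquad N_{\xi\oo\xi'}=N_\xi\oo T_{\xi'},\qquad E_K=\Omega^1_{C_t},\qquad N_K=\omega_{C_t}.
\]

Fix a point $z_0$ of $C$, and choose a divisor $Z\in|hz_0|$, with $h\gg0$, which is a sum of disjoint points $z_1,\dots,z_h$. Such a divisor exists over $\kk$ by Bertini's theorem, and it lifts to $\WW$. The map of vector bundles
\begin{equation}\label{eq:phi}
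\phi_\xi:\ B=\pi_*\xi(Z)\lra A=\pi_*\left(\xi(Z)|_Z\right)
\end{equation}
represents $\mathrm R\pi_*\xi$. The next lemma is a form of Deligne's symmetric K\"unneth formula \cite[\S5.5]{Del}.

\begin{lemma}\label{lem:kunneth}
For $h\gg0$, the complex $D^t(\phi_\xi)$ represents $\mathrm R\pi_*T_\xi$. Moreover:
\begin{enumerate}
\item If $\xi$ has no $H^0$ on the fibers of $\pi$, then $\mathrm R\pi_*T_\xi\simeq\left(\bw^t\mathrm R^1\pi_*\xi\right)[-t]$.
\item If $\xi$ has no $H^1$ on the fibers of $\pi$, then the natural map $\bw^t\pi_*\xi\to\mathrm R\pi_*N_\xi$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisors $X_l=z_l+C_{t-1}\subset C_t$ have simple normal crossings. The intersection $X_I$ of those with $l\in I$ is a copy of $C_{t-|I|}$, and is empty for $|I|>t$. Since $T_{\xi(Z)}=T_\xi(\sum_lX_l)$, there is a resolution
\begin{equation}\label{eq:MV}
0\lra T_\xi\lra T_{\xi(Z)}\lra\bigoplus_{|I|=1}T_{\xi(Z)}|_{X_I}\lra\bigoplus_{|I|=2}T_{\xi(Z)}|_{X_I}\lra\cdots.
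\end{equation}
The term indexed by $I$ is the bundle $T_{\xi(Z)}$ on $X\times C_{t-|I|}$, tensored with $\bigotimes_{l\in I}\xi(Z)|_{z_l}$. The divisor $z_0+C_{j-1}$ is ample on $C_j$, so by Serre vanishing these terms have no higher direct images. On $X\times C_j$ we have $\pi_*T_{\xi(Z)}=(B^{\oo j})^{\mathfrak S_j}=D^jB$, and restriction to $X_l$ is evaluation of one tensor factor at $z_l$. The direct image of the resolution is therefore $D^t(\phi_\xi)$.

In case (1), $\phi_\xi$ maps quasi-isomorphically onto $0\to\mathrm R^1\pi_*\xi$, and we apply Lemma~\ref{lem:qis}. Part (2) can be checked on fibers. By Serre duality and (1) applied to $K\oo\xi^{-1}$, the bundle $N_\xi$ has no higher cohomology, and $h^0(N_\xi)=\dim\bw^tH^0(\xi)$. The natural map is injective, because after pulling back to $C^t$ it becomes the antisymmetrization $\bw^tH^0(\xi)\to H^0(\xi)^{\oo t}$.
\end{proof}

\section{Syzygies and the divided power algebra}\label{sec:main}

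This section describes $K_{n,2}(C,L)$ in a way that isolates the role of the characteristic. We use the notation \eqref{eq:notation}. Suppose that $L$ is $(n+1)$-very ample. By Lemma~\ref{lem:secants}(1), for $0\leq t\leq s$ the spaces $H^1(C,M(E))$, $E\in C_t$, are the fibers of a vector bundle $\mc Q_t$ on $C_t$ of rank $d+m-t$. We let
\[
\bY_t=\RG\left(C_t,\bw^d\mc Q_t\right)\quad\text{for }0\leq t\leq s,\qquad\bY_t=0\quad\text{for }t<0,
\]
and note that
\begin{equation}\label{eq:Y-vanishing}
H^i(\bY_t)=0\ \text{ for }i<0,\qquad\qquad\bY_t=0\ \text{ for }t>m.
\end{equation}
The evaluation map $\ev:H^0(K)\oo\OO_{C_d}\to E_K$ is the codifferential of the Abel--Jacobi map $C_d\to\Pic^d(C)$. Its cokernel is the sheaf $\Omega$ of relative differentials, which is supported on $C^1_d$.

\begin{theorem}\label{thm:main}
Suppose that $C$ satisfies \eqref{eq:BN}, and that $L$ is non-special and $(n+1)$-very ample. There is an exact triangle
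\begin{equation}\label{eq:triangle}
\bK\lra\RG(C_d,\Omega\oo N_L)\lra\bN[2-\delta]\lra\bK[1]
\end{equation}
with the following properties.
\begin{enumerate}
\item $H^{-1}(\bK)=K_{n,2}(C,L)^\vee$, and $H^i(\bK)=0$ for $i\neq-1,0$.
\item $\bN$ has a finite filtration with graded pieces $\bY_t\oo\BB_{s-t}$, for $0\leq t\leq s$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:K=N}
K_{n,2}(C,L)^\vee\simeq H^{-\delta}(\bN).
\end{equation}
\end{theorem}

The isomorphism \eqref{eq:K=N} follows from (1), since the middle term of \eqref{eq:triangle} has no cohomology in negative degrees. We prove the rest of the theorem in three steps.

\subsection{The complex $\bK$}\label{subsec:K}

This step is Voisin's description of Koszul cohomology. It only requires that $L$ be non-special and globally generated, and that $1\leq d\leq r$. We let
\[
\bK=\RG\left(C_d,\left[H^0(K)\oo N_L\overset{\ev}{\lra}E_K\oo N_L\right]\right),
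\]
with the two sheaves placed in degrees $-1$ and $0$. By Lemma~\ref{lem:kunneth}(2) we have $\RG(N_L)=\bw^dV$.

Let $\sigma:C\times C_{d-1}\to C_d$ be the addition map, so that $E_K=\sigma_*(K\boxtimes\OO)$. Let $\xi$ be the line bundle on $C\times C$ given by the family $L(-x)$, $x\in C$. The exact sequences $0\to L(-x)|_D\to L|_{x+D}\to L|_x\to0$ give $\sigma^*N_L=(L\boxtimes\OO)\oo N_\xi$. Since $H^1(L(-x))=0$ for all $x$, Lemma~\ref{lem:kunneth}(2) yields
\[
\RG(C_d,E_K\oo N_L)=\RG\left(C,\bw^{d-1}\mc R\oo L\oo K\right).
\]
Under these identifications, $\ev$ is induced by the surjection in \eqref{eq:wedge} for $j=d$. Therefore
\begin{equation}\label{eq:H-1}
H^{-1}(\bK)=H^0\left(C,\bw^d\mc R\oo K\right),\qquad H^1(\bK)=H^0\left(C,\bw^{r-d+1}\mc R\right)^\vee.
\end{equation}
The last group vanishes, since $\bw^{r-d+1}\mc R\subseteq\mc R\oo\bw^{r-d}V$ and $H^0(\mc R)=0$. Together with \eqref{eq:dual}, this proves part (1) of the theorem.

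\subsection{The Buchsbaum--Rim complex}\label{subsec:BR}

Let $\psi:E_K^\vee\to H^1(\OO_C)\oo\OO_{C_d}$ be the dual of $\ev$. The Buchsbaum--Rim complex $\mc B$ of $\ev$ has $E_K$ in degree $0$, $H^0(K)\oo\OO_{C_d}$ in degree $-1$, and
\[
D^iE_K^\vee\oo\bw^{d+1+i}H^0(K)\oo N_K^{-1}\simeq D^iE_K^\vee\oo\bw^{s-i}H^1(\OO_C)\oo N_K^{-1}
\]
in degree $-2-i$, for $0\leq i\leq s$. Its part in degrees $\leq-2$ is isomorphic to $D^s(\psi)\oo N_K^{-1}[s+2]$.

The complex $\mc B$ resolves the cokernel of $\ev$ provided that the degeneracy locus is empty or has codimension $g-d+1$ \cite[Theorem~A2.10]{Eis}. This is exactly hypothesis \eqref{eq:BN}. We tensor $\mc B$ with $N_L=N_K\oo T_M$ and take cohomology, to obtain the triangle \eqref{eq:triangle} with
\[
\bN=\RG\left(C_d,D^s(\psi)\oo T_M\right)[d].
\]

\subsection{The filtration}\label{subsec:filtration}

Let $\mc D\subset C_d\times C$ be the universal divisor, and let $\phi:B\to A$ be the map \eqref{eq:phi} for $X=C_d$ and $\xi=\OO(\mc D)$. Set $\mc Y_t=D^t(\phi)$.

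\begin{lemma}\label{lem:swap}
For $0\leq t\leq s$ we have $\RG(C_d,\mc Y_t\oo T_M)[d]\simeq\bY_t$.
\end{lemma}

\begin{proof}
Let $\mc E\subset C_t\times C$ be the universal divisor. On $C_d\times C_t$, the bundles $T_{\OO(\mc D)}$ and $T_{\OO(\mc E)}$ both have canonical sections. After the faithfully flat pullback to $C^d\times C^t$, both sections have divisor $\sum_{i,j}\{x_i=e_j\}$. The two bundles are therefore isomorphic, and we call them $\OO(\Delta)$.

We now push $\OO(\Delta)\oo(T_M\boxtimes\OO)$ forward along each projection, using Lemma~\ref{lem:kunneth}. On $C_d$ we get $\mc Y_t\oo T_M$. For the projection to $C_t$ we view the bundle as $T_{M(\mc E)}$, and part (1) of that lemma gives $\bw^d\mc Q_t[-d]$.
\end{proof}

The constant function $1$ is a nowhere vanishing section $\gamma$ of $B$, and $\phi(\gamma)=0$. Multiplication by the divided powers of $\gamma$ thus makes $\mc Y=\bigoplus_t\mc Y_t$ into a complex of graded $\Gamma$-modules. Since $\gamma$ is locally part of a basis of $B$, the terms of $\mc Y$ are locally free over $\Gamma\oo\OO_{C_d}$, and
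\[
(\mc Y/\Gamma_+\mc Y)_s=D^s(\overline\phi),\qquad\text{where }\overline\phi:B/\OO\gamma\lra A.
\]

We claim that $D^s(\overline\phi)\simeq D^s(\psi)$. By duality, $E_K^\vee=\pi_*\OO_{\mc D}(\mc D)$ and $\psi$ is the connecting homomorphism. The bundle $P=\pi_*\OO_{\mc D+Z}(\mc D+Z)$ fits into two exact sequences
\[
0\to B/\OO\gamma\to P\to H^1(\OO_C)\oo\OO\to0,\qquad0\to E_K^\vee\to P\to A\to0.
\]
Hence $\overline\phi$ and $\psi$ are both subcomplexes of $P\to A\oplus(H^1(\OO_C)\oo\OO)$ with exact quotients. The claim follows from Lemma~\ref{lem:qis}.

For every graded free resolution $F$ of the trivial $\Gamma$-module, we now have
\begin{equation}\label{eq:N-resolution}
\bN\simeq\RG\left(C_d,(\mc Y\oo_\Gamma F)_s\oo T_M\right)[d].
\end{equation}
Take $F$ to be the bar resolution. Ignoring differentials, $(\mc Y\oo_\Gamma F)_s$ is the direct sum of the $\mc Y_t\oo\BB_{s-t}$ for $0\leq t\leq s$. The differential is the sum of the differentials of these complexes and of terms that increase $t$. Filtering by $t$ and applying Lemma~\ref{lem:swap} completes the proof of Theorem~\ref{thm:main}.\qed

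\subsection{Weights below $2p$}

For small $s$, a shorter resolution describes $\bN$ more precisely. We write $\gamma:\bY_t\to\bY_{t+1}$ for the map induced by multiplication with $\gamma$ on $\mc Y$.

\begin{corollary}\label{cor:small}
In the situation of Theorem~\ref{thm:main}, suppose that $s<2p$, and let
\[
\bF=\cone\left(\gamma:\bY_{s-1}\to\bY_s\right),\qquad\bG=\cone\left(\gamma:\bY_{s-p-1}\to\bY_{s-p}\right).
\]
There is an exact triangle $\bF\to\bN\to\bG[1]\oplus\bG[2]\to\bF[1]$. In particular:
\begin{enumerate}
\item If $m\leq s-2$ then $\bN\simeq\bG[1]\oplus\bG[2]$.
\item If $g=2c+2$ then $K_{n,2}(C,L)^\vee\simeq H^{-1}(\bG)=\ker\left(\gamma:H^0(\bY_{s-p-1})\to H^0(\bY_{s-p})\right)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In weights below $2p$, the algebra $\Gamma$ agrees with $\kk[\gamma]/(\gamma^p)\oo\kk[\gamma^{(p)}]$, where the second factor is a polynomial ring. In these weights the minimal resolution $F$ of $\kk$ is the tensor product of a periodic resolution and a Koszul complex. Its generators are as follows.
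\[
\begin{array}{c|cccccc}
\text{generator}&e_0&e_1&e_2&e_3&f_1&f_2\\ \hline
\text{degree}&0&-1&-2&-3&-1&-2\\
\text{weight}&0&1&p&p+1&p&p+1\\
\text{differential}&0&\gamma e_0&\gamma^{p-1}e_1&\gamma e_2&\gamma^{(p)}e_0&\gamma f_1-\gamma^{(p)}e_1
\end{array}
\]
In \eqref{eq:N-resolution}, the generators $e_0,e_1$ give the subcomplex $\bF$. The quotient is the direct sum of $\bG[1]$, coming from $f_1,f_2$, and $\bG[2]$, coming from $e_2,e_3$.

If $m\leq s-2$ then $\bF=0$ by \eqref{eq:Y-vanishing}, which proves (1). In case (2) we have $\delta=3$. Both $\bF$ and $\bG$ have cohomology only in degrees $\geq-1$, so $H^{-3}(\bN)=H^{-1}(\bG)$, and we conclude by \eqref{eq:K=N}.
\end{proof}

\section{Vanishing theorems}\label{sec:vanishing}

With Theorem~\ref{thm:main} in hand, the first vanishing statement is a matter of comparing degrees.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Property $N_n$ implies $(n+1)$-very ampleness by Lemma~\ref{lem:secants}(3). Conversely, let $L$ be $(n+1)$-very ample. By Theorem~\ref{thm:main}, it is enough to check that for $0\leq t\leq s$ the group
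\[
H^{-\delta}(\bY_t\oo\BB_{s-t})=\bigoplus_{q\geq0}H^q(\bY_t)\oo\Tor^\Gamma_{\delta+q}(\kk,\kk)_{s-t}
\]
is zero. The first inequality in the theorem says that $\delta>\lfloor s/p\rfloor+\lceil s/p\rceil$, and then the Tor groups vanish by Lemma~\ref{lem:bar}(1). The second says that $m<0$, and then $\bY_t=0$ by \eqref{eq:Y-vanishing}.
\end{proof}

In even genus, Theorem~\ref{thm:range} gives the full conjecture only for $g\leq2p+4$. To reach $g=4p$ we have to understand the action of $\gamma$.

\begin{lemma}\label{lem:injective}
Let $L$ be non-special and $(n+1)$-very ample. If $0\leq t<s$, $t+1<p$ and $2t+1\leq m$, then $\gamma:H^0(\bY_t)\to H^0(\bY_{t+1})$ is injective.
\end{lemma}

\begin{proof}
Let $L'=K\oo M^{-1}$, so that $h^0(L')=d+m$. The value of a section $f\in H^0(\bY_t)$ at $E\in C_t$ is an element of $H^d(C_d,T_{M(E)})$. By Serre duality and Lemma~\ref{lem:kunneth}(2), we may regard it as a linear form $f(E)$ on $\bw^dH^0(L'(-E))$.

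Suppose that $E$ is reduced and disjoint from $Z$. The terms of \eqref{eq:MV} indexed by non-empty sets $I$ vanish near $E$. Hence $f\mapsto f(E)$ is induced by the map $D^tB\to T_{\OO(E)}$ which evaluates a symmetric tensor at the points of $E$. Multiplication by $\gamma$ is the shuffle product with the function $1$. The value of $1$ at a point $e$ is the canonical section of $T_{\OO(e)}$, and multiplication by this section is dual to $\bw^d$ of the inclusion $H^0(L'(-E-e))\subseteq H^0(L'(-E))$. For $E'\in C_{t+1}$ reduced and disjoint from $Z$, we obtain
\begin{equation}\label{eq:gamma}
(\gamma f)(E')=\sum_{e\in E'}f(E'-e)\big|_{\bw^dH^0(L'(-E'))}.
\end{equation}

Assume that $\gamma f=0$. Let $F$ be a set of $m$ general points, and let $v_F$ span the line $\bw^dH^0(L'(-F))$. For each $t$-element subset $E\subset F$, set $\lambda_E=f(E)(v_F)$. By \eqref{eq:gamma}, we have $\sum_{E\subset E'}\lambda_E=0$ for every $(t+1)$-element subset $E'\subseteq F$. When $2t+1\leq m$, the inclusion matrix of $t$-subsets in $(t+1)$-subsets of an $m$-element set is equivalent over $\mathbb Z$ to a diagonal matrix with $\binom mt$ diagonal entries, all in $\{1,\dots,t+1\}$ \cite{Wil}. Since $t+1<p$, it follows that every $\lambda_E$ is zero.

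Thus for a general $E\in C_t$, the form $f(E)$ kills $v_{E+F'}$ for general $F'\in C_{m-t}$. Put $V'=H^0(L'(-E))$. Under $\bw^dV'\simeq\bw^{m-t}V'^\vee$, the vector $v_{E+F'}$ is proportional to the wedge product of the evaluations at the points of $F'$. Such products span $\bw^{m-t}V'^\vee$. So $f(E)=0$ for general $E$, and $f=0$.
\end{proof}

\begin{corollary}\label{cor:even}
Let $c\geq1$ and $g=2c+2\leq4p$, and suppose that $C$ satisfies \eqref{eq:BN}. Every non-special $(n+1)$-very ample line bundle of degree $2g+n+1-c$ has property $N_n$.
\end{corollary}

\begin{proof}
We have $s\leq2p-2$ and $d=s+3$. By Corollary~\ref{cor:small}(2), we must show that $\gamma$ is injective on $H^0(\bY_t)$ for $t=s-p-1$, and we may assume that $t\geq0$. Clearly $t+1<p$. By Lemma~\ref{lem:secants}(2),
\[
m\geq2s-d=s-3\geq2s-2p-1=2t+1,
\]
so Lemma~\ref{lem:injective} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
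Let $L$ be non-special and $(n+1)$-very ample, of degree as in \eqref{eq:degree}. The case $c\leq0$ is Green's theorem, and it holds in any characteristic. Indeed, $\ev$ is injective on $C_g$, so \eqref{eq:H-1} gives $H^0(\bw^g\mc R\oo K)=0$. Thus $L$ has property $N_{r-1-g}$, and $r-1-g\geq n$.

Now let $1\leq c\leq(g-1)/2$. If $g\leq2p+1$ then $c-1<p$, and Theorem~\ref{thm:range} applies. Suppose that $g\leq4p$ is even. If $g=2c+2$ we use Corollary~\ref{cor:even}. Otherwise $g\geq2c+4$ and $c-1<2p$, and Theorem~\ref{thm:range} applies again.

The failures follow from Lemma~\ref{lem:secants}(2), together with Theorem~\ref{thm:pure} for $a=p+1$ and Theorem~\ref{thm:sharp}(1). These are proved in the next section.
\end{proof}

\section{Extra syzygies}\label{sec:extra}

The individual cohomology groups of $\bY_t$ may depend on $C$ and $L$, but for the non-vanishing results their Euler characteristics are enough. Throughout this section we are in the situation of Theorem~\ref{thm:main}, and we write
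\[
y_t=\chi(\bY_t),\qquad h_t=y_t-y_{t-1}.
\]

\subsection{Euler characteristics}

\begin{lemma}\label{lem:euler}
Suppose that $0\leq m\leq s\leq d-2$. For $0\leq t\leq m$, the number $y_t$ is the coefficient of $X^tY^{m-t}$ in
\begin{equation}\label{eq:genfun}
\frac{(1-XY)^g}{(1-X)^{d+1}(1-Y)^{d+1}}.
\end{equation}
In particular $y_t=y_{m-t}$. For $0\leq t\leq m/2$, the number $h_t$ is the coefficient of $w^t$ in
\begin{equation}\label{eq:ht}
(1-w)^{g-2d+1}\sum_{b\geq0}\kappa(m-2t,b)w^b,\qquad\text{where }\ \kappa(j,b)=\frac{j+1}{d}\binom{d-2-j}{b}\binom{d+j}{j+1+b}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:swap}, $(-1)^dy_t=\chi(C_d,\mc Y_t\oo T_M)$. This number is constant in families, so we may compute it in characteristic zero. By \cite{Mac}, there are classes $x,\theta_1,\dots,\theta_g\in H^2(C_d)$, with $\theta_i^2=0$, such that $c_1(T_M)=(\deg M)x$, the total Chern class of $C_d$ is $(1+x)^{d-2g+1}\prod_i(1+x-\theta_i)$, and
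\[
\int_{C_d}f(x)\prod_{i=1}^g\left(1+\theta_i\,q(x)\right)=\operatorname{Res}_{x=0}\frac{f(x)\left(1+xq(x)\right)^g}{x^{d+1}}\,dx
\]
for all power series $f,q$. In $K$-theory, $[B]-[A]$ is the class of the tangent bundle minus a trivial bundle of rank $g-1$. Set $\Psi(x)=x/\left((1-e^{-x})(1-ue^x)\right)$. The Riemann--Roch theorem gives
\[
\sum_t\chi(\mc Y_t\oo T_M)u^t=\int_{C_d}e^{(s-m)x}\,\Psi(x)^{-s}\prod_{i=1}^g\left(1-\theta_i\frac{\Psi'(x)}{\Psi(x)}\right).
\]
With $z=e^x$, we have $1-x\Psi'(x)/\Psi(x)=x(1-uz^2)/\left((z-1)(1-uz)\right)$. The integral is therefore
\[
\operatorname{Res}_{z=1}\frac{(1-uz^2)^g}{(z-1)^{d+1}(1-uz)^{d+1}}\cdot\frac{dz}{z^{m+1}}.
\]
For $t\leq m\leq d$, the coefficient of $u^t$ in this form has poles only at $z=0$ and $z=1$. Passing to the residue at $z=0$ and setting $X=uz$, $Y=z$ proves \eqref{eq:genfun}.

For $t\leq m/2$, the difference $h_t$ is the coefficient of the Schur polynomial $s_{(m-t,t)}(X,Y)$ in \eqref{eq:genfun}. Let $j=m-2t$. By the Cauchy formula, $h_t$ is the coefficient of $w^t$ in the product of $(1-w)^g$ with
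\[
\sum_{b\geq0}s_{(j+b,b)}(1^{d+1})\,w^b=\binom{d+j}{j}\,{}_2F_1(d+j+1,d;j+2;w).
\]
Here we used $s_{(j+b,b)}(1^{d+1})=\frac{j+1}{j+b+1}\binom{d+j+b}{j+b}\binom{d+b-1}{b}$. Euler's transformation rewrites the right hand side as
\[
(1-w)^{1-2d}\binom{d+j}{j}\,{}_2F_1(1-d,j+2-d;j+2;w)=(1-w)^{1-2d}\sum_{b\geq0}\kappa(j,b)w^b,
\]
which proves \eqref{eq:ht}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:pure}}

In this case
\[
c=a,\qquad d=a+1,\qquad s=a-1,\qquad m=s-2,\qquad\delta=2.
\]
Since $C^1_d$ is empty we have $\Omega=0$, and \eqref{eq:triangle} becomes an isomorphism $\bK\simeq\bN[-1]$. If $a\leq2$ then $m<0$ and $\bN=0$, as the theorem predicts. We assume from now on that $a\geq3$.

Let $\beta_t=\binom{2t+2}{t}$. As $g=2d-1$, Lemma~\ref{lem:euler} gives $h_t=\kappa(m-2t,t)$ for $t\leq m/2$, and it gives $h_{s-1-t}=-h_t$. These combine to
\begin{equation}\label{eq:h-odd}
h_t=\frac{s-1-2t}{a+1}\,\beta_t\,\beta_{s-1-t}\qquad\text{for }0\leq t\leq s-1.
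\end{equation}

Suppose first that $p<a\leq2p$. By Corollary~\ref{cor:small}(1) we have $\bK\simeq\bG\oplus\bG[1]$. Since $\bK$ has cohomology only in degrees $-1,0$, the cohomology of $\bG$ is concentrated in degree $0$. Thus $\dim K_{a-1,2}(C,L)=\chi(\bG)=h_{s-p}$, and \eqref{eq:h-odd} gives \eqref{eq:betti}.

For arbitrary $a$ we compute a determinant. There are no obstructions to lifting $C$ and $L$ to $\WW$, so we fix such lifts. The surjectivity of $\ev$ and the vanishing of $H^0(M(E))$ for $E\in C_t$, $t\leq s$, are open conditions on proper $\WW$-schemes, so they persist. The constructions of Sections~\ref{subsec:BR} and~\ref{subsec:filtration} then apply without change over $\WW$. They give a perfect complex $\bK_\WW$ with $\bK_\WW\oo^{\mathrm L}\kk=\bK$, filtered by the complexes
\[
\bY_{t,\WW}\oo^{\mathrm L}\BB_{s-t}[-1],\qquad0\leq t\leq m.
\]
Only weights $s-t\geq2$ occur, so by Lemma~\ref{lem:bar}(2) the cohomology of $\bK_\WW$ has finite length. A minimal free model of $\bK_\WW$ lies in degrees $-1,0$. It is therefore a square matrix of size $\dim K_{a-1,2}(C,L)$, with entries in $p\WW$ and non-zero determinant. If $v$ is the valuation of this determinant, then
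\[
K_{a-1,2}(C,L)=0\quad\Longleftrightarrow\quad v=0.
\]

We have $v=\ell(\bK_\WW)$. Lemma~\ref{lem:bar}(2) and the additivity of $\ell$ yield
\[
v=\sum_{t=0}^{s-2}y_t\left(\nu(s-t)-\nu(s-t-1)\right)=\sum_{t=0}^{s-1}h_t\,\nu(s-t)=-\sum_{t=0}^{s-1}h_t\,\nu(t+1),
\]
where the last equality uses $h_{s-1-t}=-h_t$. We add the last two expressions, use $(s-t)/(t+1)=\binom s{t+1}/\binom st$, and sum by parts. The result is
\begin{equation}\label{eq:valuation}
2v=\sum_{t=1}^{s-1}(h_{t-1}-h_t)\cdot\nu\left(\binom st\right).
\end{equation}

We claim that $h_{t-1}>h_t$ for $1\leq t\leq s-1$. Let $t'=s-t$, and let
\[
\varrho(t)=\frac{\beta_t}{\beta_{t-1}}=4+\frac1t-\frac3{t+2}>3.
\]
It follows from \eqref{eq:h-odd} that
\begin{align*}
\frac{(a+1)(h_{t-1}-h_t)}{\beta_{t-1}\beta_{t'-1}}&=(t'-t+1)\varrho(t')-(t'-t-1)\varrho(t)\\
&=\varrho(t)+\varrho(t')+(t'-t)^2\cdot\frac{2(t-1)(t'-1)-6}{t(t+2)\,t'(t'+2)}.
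\end{align*}
Since $3(t'-t)^2<t(t+2)\,t'(t'+2)$, the last summand is greater than $-2$, and the claim follows.

By \eqref{eq:valuation}, $v=0$ if and only if none of the binomial coefficients $\binom{a-1}t$, $0\leq t\leq a-1$, is divisible by $p$. By Lucas' theorem, this means that every base $p$ digit of $a-1$ other than the leading one equals $p-1$. That is the condition $a=bp^e$ with $1\leq b<p$.\qed

\begin{example}
For $g=11$ we have $s=4$ and $(y_0,y_1,y_2)=(28,38,28)$, so $(h_0,\dots,h_3)=(28,10,-10,-28)$. Formula \eqref{eq:valuation} reads $v=18\nu(4)+10\nu(6)=\nu(2^{46}3^{10})$. There are extra syzygies exactly in characteristics $2$ and $3$.
\end{example}

\subsection{The proof of Theorem~\ref{thm:sharp}}

In both cases $\deg L\geq2g$, so $L$ is non-special.

\smallskip

{\bf Case (1).} Here $d=n+2=2p+2$, $s=2p-1$, $m=2p-4$ and $\delta=3$. By Corollary~\ref{cor:small},
\[
\bN\simeq\bG[1]\oplus\bG[2]\quad\text{and}\quad K_{n,2}(C,L)^\vee\simeq H^{-1}(\bG),\qquad\text{where }\bG=\cone(\bY_{p-2}\to\bY_{p-1}).
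\]

We first show that $\Omega\oo N_L$ has no higher cohomology. By \eqref{eq:BN}, its support is a finite union of pencils $|H|\simeq\PP^1$, each of which is a scheme-theoretic fiber of the Abel--Jacobi map. As the fibers have dimension at most one, the first higher direct image commutes with base change, and it suffices to check vanishing on each $|H|$. The restriction of $\Omega$ to $|H|$ is $\OO_{\PP^1}(-2)$. On $|H|\times C$, the ideal of the universal divisor is $\OO(-1)\boxtimes H^{-1}$, so $N_L$ has degree $\chi(L\oo H^{-1})=n+2$ on $|H|$. Thus $\Omega\oo N_L$ restricts to $\OO_{\PP^1}(n)$, which has no $H^1$.

The triangle \eqref{eq:triangle} now shows that $H^i(\bN)=0$ for $i\geq0$. It follows that $\bG$ has cohomology only in degrees $-1$ and $0$. Using the symmetry in Lemma~\ref{lem:euler} (for $p=2$, both $y_1$ and $y_{-1}$ vanish), we get
\[
\dim K_{n,2}(C,L)\geq-\chi(\bG)=y_{p-2}-y_{p-1}=y_{p-2}-y_{p-3}=h_{p-2}.
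\]
Since $g=2d-2$, formula \eqref{eq:ht} gives $h_{p-2}=\sum_{b=0}^{p-2}\kappa(0,b)>0$.

\smallskip

{\bf Case (2).} Here $m=0$ and $\delta=s\geq2$. The only non-zero $\bY_t$ is $\bY_0=\bw^dH^1(C,M)$, which is one-dimensional. Theorem~\ref{thm:main} gives
\[
K_{n,2}(C,L)^\vee\simeq\Tor^\Gamma_s(\kk,\kk)_s.
\]
The coefficient of $z^su^s$ in \eqref{eq:poincare} is $1$ if $p=2$, and $0$ if $p>2$.\qed

\end{document}
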